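\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\LO}{\mathcal L}
\newcommand{\BC}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Vb}{\overline V}

\title{A Complete Characterisation of Uniqueness of the Trivial Solution of Semilinear Parabolic Equations in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laister, Robinson and Sier\.z\k{e}ga showed that the trivial solution of a semilinear parabolic equation with a continuous, non-decreasing source $f$ is unique among \emph{bounded} non-negative solutions exactly when $f$ satisfies Osgood's condition at zero. It has been known since the work of Haraux and Weissler that this is false for unbounded solutions, but the counterexamples rest on special solutions for special $f$. We remove the boundedness assumption for all such $f$. In $d$ dimensions, zero is the only non-negative solution that tends to zero in $L^1$ as $t\to0$ if and only if
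\[
\int_0^1\frac{\mathrm ds}{f(s)}=\infty\qquad\text{and}\qquad\int_1^\infty\frac{f(s)}{s^{2+2/d}}\dd s<\infty .
\]
The second condition is the known criterion for local \emph{existence} in $L^1$. When it fails, every bounded non-negative datum has infinitely many solutions that are bounded for positive times, and they approximate solutions with larger data. No convexity, Lipschitz continuity, growth restriction or symmetry is assumed.
\end{abstract}

\section{Introduction}

We study uniqueness of non-negative, possibly unbounded, solutions of
\[
(\mathrm P)\quad\left\{
\begin{array}{rll}
u_t&=\LO u+q(x)f(u)&\text{in }\Om_T:=\Om\times(0,T),\\
\BC u&=0&\text{on }\partial\Om\times(0,T],\\
u(\cdot,0)&=\phi&\text{in }\Om,
\end{array}\right.
\]
with particular attention to $\phi=0$. Here $\Om\subset\R^d$, $d\ge1$, is a bounded domain of class $C^{2+\alpha}$,
\[
\LO u=\sum_{i,j=1}^da_{ij}(x)u_{x_ix_j}+\sum_{j=1}^db_j(x)u_{x_j}+c(x)u,
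\qquad \BC u=\beta(x)\frac{\partial u}{\partial\nu}+(1-\beta(x))u,
\]
and $\partial/\partial\nu$ is the outer conormal derivative. The function $f$ is continuous and non-decreasing, and vanishes only at zero.

For bounded solutions the answer is known. The trivial solution is unique if and only if
\begin{equation}\label{osgood}
\int_0^1\frac{\mathrm ds}{f(s)}=\infty .
\end{equation}
Sufficiency is due to Fujita and Watanabe \cite{FW}, who also proved necessity for concave $f$. Necessity in general is due to Laister, Robinson and Sier\.z\k{e}ga \cite{LRS}. For the linear heat equation, however, Widder's theorem \cite{Wid} shows that non-negativity by itself forces uniqueness. We ask for which $f$ this remains true, when all that is required at $t=0$ is that the mass $\int_\Om u(x,t)\dd x$ should tend to zero.

We prove that it is true precisely when both \eqref{osgood} and
\begin{equation}\label{infty}
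\int_1^\infty\frac{f(s)}{s^{2+2/d}}\dd s<\infty
\end{equation}
hold; see Corollary~\ref{cor:main}. The main step is Theorem~\ref{thm:main}, which describes what happens when \eqref{infty} fails. If, say, $q>0$ and $f$ is locally Lipschitz, then \emph{every} bounded non-negative solution of the equation is a limit, locally uniformly in $t>0$, of solutions with zero initial data. Moreover uniqueness fails for every bounded datum $\phi\ge0$. Condition \eqref{infty} is equivalent to the criterion for local existence in $L^1$ found by Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite{LRSV}. Thus, for the semilinear heat equation and subject to \eqref{osgood}, all non-negative $L^1$ data have a solution if and only if the zero datum has only one; see Corollary~\ref{cor:exist}.

Earlier work mostly concerns $u_t=\Delta u+u^p$, for which \eqref{infty} reads $p<1+2/d$. In that range Brezis and Cazenave \cite{BC} proved uniqueness in $L^1$. Laister and Sier\.z\k{e}ga \cite{LS} extended this, on $\R^d$, under an integral condition on the local Lipschitz constant of $f$ which reduces to \eqref{infty} for convex $f$. In the other direction, Haraux and Weissler \cite{HW} found a positive self-similar solution with zero data for $1+2/d<p<(d+2)/(d-2)_+$, and Baras \cite{Bar} treated the ball. The endpoint $p=1+2/d$, posed as a problem in \cite{BC}, was settled recently by Torebek \cite{Tor}, who used a logarithmically corrected self-similar solution to obtain non-uniqueness in $L^1$ for all bounded data. This is the result closest to ours. For certain \emph{singular} data, non-uniqueness is known for $p$ below the Joseph--Lundgren exponent \cite{SW,GHLL} and for a class of non-homogeneous $f$ \cite{HM}. All these constructions start from a self-similar, almost self-similar or stationary solution. Theorem~\ref{thm:main} needs none. It covers all $p\ge1+2/d$, the functions $s^{1+2/d}[\log(\e+s)]^{-a}$ with $a\le1$, the function $\e^s-1$, and sources of arbitrarily fast or irregular growth.

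The idea is that a profile can be imitated by a more concentrated one of smaller mass, because the source supplies the missing mass while the concentrated profile spreads. We repeat this infinitely often, backwards in time, on a Cantor-like family of sets, and show that no mass is left at $t=0$. The sets and the solution are found together by a fixed point argument, so no continuous dependence on data is required. Creating a solution by a cascade from ever smaller scales is an idea from fluid dynamics \cite{Shn,DS,CP}, although the mechanism here is different.

\section{Non-Uniqueness of $L^1$ Solutions}

The hypotheses are those of \cite{LRS}:
\begin{itemize}
\item[(H1)] $(a_{ij})$ is symmetric and uniformly elliptic, $a_{ij}\in C^{2+\alpha}(\overline\Om)$, $b_j\in C^{1+\alpha}(\overline\Om)$, $c\in C^\alpha(\overline\Om)$;
\item[(H2)] $\beta\in C^{2+\alpha}(\partial\Om)$ and $0\le\beta\le1$;
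\item[(H3)] $q\in C(\overline\Om)$, $q\ge0$ and $q\not\equiv0$;
\item[(H4)] $f\colon[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, and $f(s)=0$ exactly when $s=0$.
\end{itemize}
They are assumed throughout, and we always take $T\le1$. Let $K(x,y;t)$ be the Green function of $\partial_t-\LO$ with boundary condition $\BC u=0$, and write
\[
[S(t)g](x)=\int_\Om K(x,y;t)g(y)\dd y,\qquad [\D\sigma](t)=\int_0^tS(t-s)\sigma(s)\dd s .
\]

\begin{definition}
Let $0\le\phi\in L^1(\Om)$. An \emph{$L^1$ solution} of (P) is a measurable function $u\ge0$ such that $qf(u)\in L^1(\Om_T)$ and
\[
u=S(t)\phi+\D[qf(u)]\quad\text{a.e.\ in }\Om_T .
\]
It is \emph{regular} if it is bounded on $\Om\times(\tau,T)$ for every $\tau>0$.
\end{definition}

\begin{remark}
An $L^1$ solution tends to $\phi$ in $L^1(\Om)$ as $t\to0$. If $q$ and $f$ are locally H\"older continuous, a regular solution is classical in $\Om_T$. The bounded generalised solutions of \cite{LRS} are the bounded $L^1$ solutions with $\phi=0$. The integrability of $qf(u)$ is discussed in Remark~\ref{rem:class}.
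\end{remark}

It is convenient to compare $K$ with $P(x,t)=t^{-d/2}\e^{-|x|/\sqrt t}$, because
\begin{equation}\label{shift}
P(x+z,t)\le\e^{|z|/\sqrt t}P(x,t).
\end{equation}
We use four standard facts. In them $0<t\le1$, $\omega\subset\Om$ is compact, and the positive constants in (K2)--(K4) depend on $\omega$.
\begin{itemize}
\item[(K1)] $0\le K(x,y;t)\le Ct^{-d/2}\e^{-|x-y|^2/Ct}$ for $x,y\in\Om$. In particular $K(x,y;t)\le CP(x-y,t)$.
\item[(K2)] $\sqrt t\,|\nabla_yK(x,y;t)|+t\,|\partial_tK(x,y;t)|\le CP(x-y,t)$ for $x\in\Om$, $y\in\omega$.
\item[(K3)] $S(t)1\le\e^{\|c\|_\infty t}$ in $\Om$, and $S(t)1\ge1-Ct$ in $\omega$.
\item[(K4)] $K(x,y;t)\ge\kappa t^{-d/2}$ if $x,y\in\omega$, $|x-y|\le\sqrt t$ and $t$ is small.
\end{itemize}
Indeed, by the maximum principle $K$ lies between the Dirichlet and Neumann kernels (cf.\ \cite[Lemma~2.7]{FW}). So (K1) follows from the Gaussian upper bound for the latter \cite{AE}, and (K4) from the interior lower bound for the former \cite[Theorems~8 and~9]{Aro}. As a function of $(y,t)$, $K$ solves the adjoint equation, whose coefficients are H\"older continuous by (H1). Interior Schauder estimates \cite{Fri} and (K1) then give (K2). For (K3), note that $\e^{\|c\|_\infty t}$ is a supersolution, and that $S(t)1\ge S(t)\zeta=\zeta+\int_0^tS(s)\LO\zeta\dd s$ for a cut-off function $\zeta$ equal to $1$ on $\omega$.

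\begin{lemma}\label{lem:kernel}
Let $x,z\in\Om$ and $y\in\omega$. For $0\le s\le t/2$,
\begin{equation}\label{k1}
|K(x,z;t-s)-K(x,y;t)|\le C\,\frac{|z-y|+\sqrt s}{\sqrt t}\,\e^{|z-y|/\sqrt t}P(x-y,t),
\end{equation}
and for $0<s<t$,
\begin{equation}\label{k2}
\int_\Om P(z-y,s)\,|K(x,z;t-s)-K(x,y;t)|\dd z\le C\sqrt{s/t}\;P(x-y,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $2r=\operatorname{dist}(\omega,\partial\Om)$, and note that $P(\cdot,t')\le2^{d/2}P(\cdot,t)$ for $t/2\le t'\le t$. If $|z-y|\le r\sqrt t$, then \eqref{k1} follows from the mean value theorem, \eqref{shift}, and (K2) on the $r$-neighbourhood of $\omega$. Otherwise estimate the two terms separately by (K1) and \eqref{shift}. For $s\le t/2$, integrating \eqref{k1} against $P(z-y,s)$ gives \eqref{k2}. For $s>t/2$ we again treat the terms separately, using
\[
\int_\Om P(z-y,s)K(x,z;t-s)\dd z\le P(x-y,s)\int_\Om\e^{|x-z|/\sqrt s}K(x,z;t-s)\dd z\le CP(x-y,t).\qedhere
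\]
\end{proof}

Following \cite{LRSV}, let $F(s)=\max_{1\le r\le s}f(r)/r$ for $s\ge1$, and put $F(s)=f(1)$ for $s<1$. Set
\[
I_f(s)=\int_1^sf(r)r^{-2-2/d}\dd r,\qquad I_F(s)=\int_1^sF(r)r^{-1-2/d}\dd r .
\]
Since $f$ is non-decreasing, $f(s)/s\le2\int_s^{2s}f(r)r^{-2}\dd r$, and so $F(s)\le2\int_1^{2s}f(r)r^{-2}\dd r$ for $s\ge1$. Fubini's theorem gives
\begin{equation}\label{IF}
I_f(s)\le I_F(s)\le CI_f(2s),\qquad s\ge1 .
\end{equation}
In particular \eqref{infty} is equivalent to $I_F(\infty)<\infty$.

\subsection{The cascade}

Let $\omega\subset\{x\in\Om:q(x)>0\}$ be a finite union of closed dyadic cubes of side $\ell_0$, and let $\gamma=\min_\omega q>0$. Fix bounded functions $0\le\phi\le\phi^*$ such that $g_0:=\phi^*-\phi$ vanishes outside $\omega$ and has positive integral. Fix $B$ and then $T$ so that
\begin{equation}\label{BT}
B\ge2\e^{\|c\|_\infty}\|\phi^*\|_\infty+2,\qquad T\e^{\|c\|_\infty}\|q\|_\infty f(B)\le1 ,
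\end{equation}
and split $f=f^\flat+f^\sharp$, where $f^\flat=\min\{f,f(B)\}$.

A \emph{scheme} consists of heights $B=A_0\le A_1\le\cdots$, dyadic lengths $\ell_0\ge\ell_1\ge\cdots$, times $T=\tau_0>\tau_1>\cdots\to0$, and a measurable function $\Vb(t)\ge0$. We require that $\ell_j^2\le\tau_j$ for $j\ge1$, that $\Vb$ is bounded on each interval $J_j=(\tau_{j+1},\tau_j]$, and that $\Vb=0$ on $J_0$. The open dyadic cubes of side $\ell_j$ in $\omega$ are called \emph{$j$-cells}. Constants $C$ and $\kappa$, with or without subscripts, may depend on the equation, $\omega$ and $B$, but never on the scheme or on $j$.

Given a scheme, let $\K$ be the set of pairs $(V,h)$ of measurable functions on $\Om_T$ with
\[
0\le V(x,t)\le\Vb(t),\qquad 0\le h(x,t)\le\|q\|_\infty f(B).
\]
By \eqref{BT} and (K3), $S(t)\phi^*+\D h\le B/2$. For $(V,h)\in\K$ put
\[
\psi_j(y)=1+\int_{J_j}\int_\Om V(z,s)P(z-y,s)\dd z\dd s,\qquad v_j=\int_{J_j}\Vb(s)\dd s ,
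\]
so that $1\le\psi_j\le1+Cv_j$. We define sets $E_0\supset E_1\supset\cdots$ and profiles
\[
g_j=(A_j-\phi)\chi_{E_j}\qquad(j\ge1)
\]
as follows. The set $E_0$ is the union of the $0$-cells. For each $j$-cell $Q$ we take $E_j\cap Q=E_{j-1}\cap Q'$, where $Q'\subset Q$ is a concentric open cube, possibly empty, such that
\begin{equation}\label{mass}
\int_Q\psi_jg_j=\int_Qg_{j-1},
\end{equation}
and $E_j$ is the union of these pieces. Such a $Q'$ exists by the intermediate value theorem, since $\psi_j(A_j-\phi)\ge g_{j-1}$. Moreover \eqref{mass} determines $E_j$ up to a null set. By induction each $E_j\cap Q$ is a rectangular box, and we call the non-empty ones the \emph{boxes of $E_j$}. Note that $A_j/2\le g_j\le A_j$ on $E_j$ for $j\ge1$.

Finally, with $*$ denoting convolution in $x$, let
\[
w_j(t)=P(\cdot,t)*g_j>0,\qquad \sigma=Vw_j\ \text{ on }\Om\times J_j,\qquad M_j=\int_\Om g_j,
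\]
\[
U_n=S(t)(\phi+g_n)+\D\big[h+\sigma\chi_{\{t>\tau_{n+1}\}}\big].
\]
Summing \eqref{mass} over the cells gives
\begin{equation}\label{gain}
M_{j-1}-M_j=\int_\Om(\psi_j-1)g_j=\int_{J_j}\int_\Om\sigma .
\end{equation}
So $M_j$ decreases to a limit $M_\infty\ge0$. Our aim is to arrange that $h+\sigma=qf(u)$ for $u=\lim U_n$, and that $M_\infty=0$.

To measure the errors, let $\rho_j$ $(j\ge1)$ be numbers such that
\begin{equation}\label{rho}
\int_Q|\psi_jg_j-g_{j-1}|\le\rho_j\int_Qg_{j-1}
\end{equation}
for all $j$-cells $Q$ and all pairs in $\K$. We regard them as part of the scheme. By \eqref{mass} the choice $\rho_j=2$ is always allowed. Put
\[
\eta_j=\rho_j\ell_j+\int_{J_j}\Vb(s)\sqrt s\dd s,\qquad \eps_j=\tau_{j+1}^{-1/2}\sum_{i>j}\eta_i .
\]

\begin{lemma}\label{lem:error}
Suppose that $\eps_j,v_j\le1$ for all $j\ge0$. Then $U_n$ converges to a function $u\ge0$, uniformly on $\Om\times[\tau,T]$ for each $\tau>0$ and uniformly over $\K$. For $t\in J_j$,
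\begin{equation}\label{main}
-C\eps_jw_j\le u-S(t)(\phi+g_j)-\D h\le C(\eps_j+v_j)w_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in J_j$ and $i>j$, so that $\ell_i\le\ell_{j+1}\le\sqrt t$. By \eqref{shift}, $P(x-\cdot,t)$ varies by a bounded factor on each $(j+1)$-cell $Q$, and by \eqref{mass}, $\int_Qg_k\le\int_Qg_j$ for $k\ge j$. Hence
\begin{equation}\label{wk}
w_k(t)\le Cw_j(t)\qquad(k\ge j).
\end{equation}
From the definition of $\psi_i$,
\begin{align*}
(U_i-U_{i-1})(x,t)={}&\big[S(t)(\psi_ig_i-g_{i-1})\big](x)\\
&+\int_\Om g_i(y)\int_{J_i}\int_\Om V(z,s)P(z-y,s)\big[K(x,z;t-s)-K(x,y;t)\big]\dd z\dd s\dd y .
\end{align*}
The function $\psi_ig_i-g_{i-1}$ has mean zero on each $i$-cell $Q$. By \eqref{k1} with $s=0$, the oscillation of $K(x,\cdot\,;t)$ on $Q$ is at most $C\ell_it^{-1/2}\inf_QP(x-\cdot,t)$. So by \eqref{rho} the first term has modulus at most $C\rho_i\ell_it^{-1/2}w_{i-1}(t)$. By \eqref{k2} the second has modulus at most $Ct^{-1/2}w_i(t)\int_{J_i}\Vb(s)\sqrt s\dd s$. With \eqref{wk} we obtain
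\[
|U_i-U_{i-1}|\le C\tau_{j+1}^{-1/2}\eta_iw_j\quad\text{on }\Om\times J_j .
\]
As $w_j\le CA_j$, this proves the convergence and shows that $|u-U_j|\le C\eps_jw_j$. Lastly, \eqref{k2} and (K1) give $S(t-s)w_j(s)\le Cw_j(t)$, so that
\[
0\le U_j-S(t)(\phi+g_j)-\D h=\int_{\tau_{j+1}}^tS(t-s)\sigma(s)\dd s\le Cv_jw_j(t).\qedhere
\]
\end{proof}

In particular there is a constant $C_0$ such that
\begin{equation}\label{crude}
u\le B/2+C_0w_j\quad\text{on }\Om\times J_j .
\end{equation}
Set $C_*=2C_0\|q\|_\infty$. We call a scheme \emph{$\eps$-admissible} if $\tau_1,\eps_0\le\eps$, if $\eps_j,v_j\le1$ for all $j$, and if
\begin{equation}\label{adm}
C_*F(u)\le\Vb\quad\text{on }\Om\times(0,\tau_1],\ \text{ for every pair in }\K .
\end{equation}
We call a pair \emph{consistent} if $h=qf^\flat(u)$ and $\sigma=qf^\sharp(u)$.

\begin{lemma}\label{lem:fixed}
If $\eps$ is small, every $\eps$-admissible scheme has a consistent pair. If $M_\infty=0$ for this pair, then $u$ is a regular $L^1$ solution with datum $\phi$, and
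\begin{equation}\label{close}
\big|u-S(t)\phi^*-\D[qf^\flat(u)]\big|\le C\eps\qquad\text{for }\eps<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
With the topology of weak-$*$ convergence in $L^\infty(\Om\times J_j)$ for every $j$, the set $\K$ is convex, compact and metrisable. Define $\Psi\colon\K\to\K$ by
\[
\Psi(V,h)=\big(\min\{\Vb,\ qf^\sharp(u)/w_j\},\ qf^\flat(u)\big)\quad\text{on }\Om\times J_j .
\]
Let $(V^k,h^k)\to(V,h)$ in $\K$. Then $\psi_j^k\to\psi_j$ pointwise and boundedly. It follows by induction on $j$ that $\chi_{E_j^k}\to\chi_{E_j}$ in $L^1$. Indeed, along any subsequence for which the sides of the cubes $Q'$ converge, the limit satisfies \eqref{mass}, and \eqref{mass} determines $E_j$. Hence $w_j^k\to w_j$ uniformly and $\sigma^k\to\sigma$ weakly-$*$ on $\Om\times J_j$. Therefore $U_n^k\to U_n$ pointwise, and $u^k\to u$ pointwise by Lemma~\ref{lem:error}. By dominated convergence $\Psi$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point.

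It remains to see that $qf^\sharp(u)/w_j\le\Vb$. On $J_0$, \eqref{main} gives $u\le B/2+C\eps\le B$, so $f^\sharp(u)=0$. On $J_j$ with $j\ge1$, at points where $f^\sharp(u)>0$ we have $u>B$, hence $u\le2C_0w_j$ by \eqref{crude}. So $qf^\sharp(u)/w_j\le C_*F(u)\le\Vb$, and the fixed point is consistent.

By \eqref{gain}, $qf(u)=h+\sigma$ is integrable. If $M_\infty=0$, then $S(t)g_n\to0$ for each $t>0$, and $u=\lim U_n=S(t)\phi+\D[qf(u)]$. Regularity follows from \eqref{crude}, and \eqref{close} follows from \eqref{main} with $j=0$.
\end{proof}

We now choose the scheme. There are two cases, according to whether or not
\begin{equation}\label{rapid}
\lim_{s\to\infty}F(\Lambda s)/F(s)=\infty\quad\text{for some }\Lambda>1 .
\end{equation}

\subsection{Sources without rapid growth}

Here the boxes of $E_j$ are small and far apart, and each gains a fixed proportion of its mass as it spreads. The computation of this gain is akin to the one behind the non-existence theorem in \cite{LRSV}.

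\begin{lemma}\label{lem:slow}
Suppose that \eqref{infty} and \eqref{rapid} both fail. For every small $\eps>0$ there is an $\eps$-admissible scheme for which every consistent pair has $M_\infty=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds for $u$.} Take $\rho_j=2$, and consider any scheme with $\tau_1\le\eps$, $\eps_j\le\eps$ and $v_j\le1$ for all $j$. For $j\ge1$ put
\[
\mu_j=A_{j-1}\ell_j^d,\qquad t_j=(\mu_j/A_j)^{2/d}\le\ell_j^2,\qquad
N_j(t)=\min\big\{A_j,\max\{A_{j-1},\mu_jt^{-d/2}\}\big\}.
\]
We have $g_j\le A_j$, and $\int_Qg_j\le\mu_j$ for each $j$-cell $Q$. Summing over the cells gives $w_j\le CN_j$. By \eqref{crude}, $u\le C_1N_j$ on $J_j$ for some $C_1\ge1$. So \eqref{adm} holds if we define
\[
\Vb=C_*F(C_1N_j)\quad\text{on }J_j,\ j\ge1 .
\]
Splitting the next integral at $t_j$ and substituting $s=C_1\mu_jt^{-d/2}$, we find
\begin{equation}\label{upper}
\int_0^{\ell_j^2}C_*F(C_1N_j(t))\dd t\le C_2\,\mu_j^{2/d}I_F(2C_1A_j).
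\end{equation}

For $j\ge2$ call a $j$-cell $Q$ \emph{full} if $Q\subset E_{j-1}$. In that case $E_j\cap Q$ is a cube with the same centre $x_Q$ and with side at most $2\sqrt{t_j}$. Also $\int_Qg_j\ge\kappa\mu_j$, because $\psi_j\le C$. Let $t\in J_j$ satisfy $4dt_j\le t\le\ell_j^2$, and let $|x-x_Q|<\sqrt t/2$. Then $x\in Q$, and (K4) gives $[S(t)g_j](x)\ge2\kappa_1\mu_jt^{-d/2}$ for some $\kappa_1\le1$. Since $w_j\le C\mu_jt^{-d/2}$, it follows from \eqref{main} that $u(x,t)\ge\kappa_1\mu_jt^{-d/2}$ when $\eps$ is small. Put $\kappa_2=\kappa_1(4d)^{-d/2}$. Provided that $\tau_{j+1}\le t_j$ and $\kappa_2A_j\ge A_{j-1}$, we deduce that
\begin{equation}\label{lower}
\int_{J_j}\int_Qf(u)\ge\kappa\int_{4dt_j}^{\ell_j^2}t^{d/2}f(\kappa_1\mu_jt^{-d/2})\dd t
\ge\kappa\mu_j^{1+2/d}\big[I_f(\kappa_2A_j)-I_f(A_{j-1})\big].
\end{equation}

\emph{Step 2: choice of the scheme.} Let $\Lambda=8C_1/\kappa_2$. Since \eqref{rapid} fails, there is a constant $C$ such that $F(\Lambda s)\le CF(s)$ for some arbitrarily large $s$. For such $s$, by \eqref{IF},
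\[
I_F(\Lambda s)\le I_F(s)+CF(s)s^{-2/d}\le CI_F(2s)\le C_3I_f(4s).
\]
Thus there are arbitrarily large numbers $A=4s/\kappa_2$ with
\begin{equation}\label{doubling}
I_F(2C_1A)\le C_3I_f(\kappa_2A).
\end{equation}
Set $t_0=T$ and proceed by induction on $j\ge1$. First choose $\tau_j\le\min\{\tau_{j-1}/4,\,t_{j-1},\,\eps\}$ with $C_*\tau_jF(C_1A_{j-1})\le\eps/4$. Next choose a large $A_j$ satisfying \eqref{doubling}, and let $\ell_j$ be the dyadic number for which
\begin{equation}\label{tune}
\tfrac18<C_2\,\mu_j^{2/d}I_F(2C_1A_j)\le\tfrac12 .
\end{equation}
Because \eqref{infty} fails, $I_f$ and $I_F$ are unbounded, and $\ell_j\to0$ as $A_j\to\infty$. We may therefore arrange that
\[
\ell_j\le\eps\sqrt{\tau_j}/10,\qquad A_{j-1}\ell_j\le2^{-j}\ell_{j-1},\qquad I_f(\kappa_2A_j)\ge2I_f(A_{j-1}).
\]
By \eqref{upper} and \eqref{tune}, $v_j\le\frac12+\frac\eps4\le1$ and $\eta_j\le\frac52\ell_j+\frac\eps4\sqrt{\tau_j}\le\frac\eps2\sqrt{\tau_j}$. Hence $\eps_j\le\eps$ for all $j\ge0$. So Step 1 applies, and the scheme is $\eps$-admissible.

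\emph{Step 3: the mass tends to zero.} Take a consistent pair and $j\ge2$. By \eqref{lower}--\eqref{tune}, $\int_{J_j}\int_Qf(u)\ge\kappa\mu_j\ge\kappa\int_Qg_{j-1}$ for every full cell $Q$. Any other $j$-cell that meets $E_{j-1}$ meets the boundary of a box of $E_{j-1}$. These cells have total volume at most $C\ell_j/\ell_{j-1}$, so they carry at most $C2^{-j}$ of the mass of $g_{j-1}$. Since $\sigma\ge\gamma(f(u)-f(B))$ in $\omega$, \eqref{gain} gives
\[
M_{j-1}-M_j\ge\gamma\kappa\,(M_{j-1}-C2^{-j})-C\tau_j .
\]
Letting $j\to\infty$ shows that $M_\infty=0$.
\end{proof}

\subsection{Sources with rapid growth}

Under \eqref{rapid} it is no longer enough to know $u$ up to a constant factor. We obtain $E_j$ from $E_{j-1}$ by removing only thin layers, so that $u$ stays close to $A_j$ on most of $E_j$ during the first part of $J_j$. The relative gains of mass may be small, but their sum diverges.

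\begin{lemma}\label{lem:fast}
Suppose that \eqref{rapid} holds. For every small $\eps>0$ there is an $\eps$-admissible scheme for which every consistent pair has $M_\infty=0$.
\end{lemma}

\begin{proof}
We choose $\theta\in(0,1)$ small, then $R\ge256\,\theta^{-4}$ large, and then $L\ge1$ large. Constants $C$ may depend on $\Lambda$, but not on these three numbers.

\emph{Step 1: the heights.} For $j\ge0$ let $s_j$ be the least $s\ge1$ with $f(s)/s=LR^j$. When $L$ is large this is well defined, $F(s_j)=LR^j$, $s_j\to\infty$, and $s_{j-1}<s_j\le\Lambda s_{j-1}$ by \eqref{rapid}. Put $\xi_j=\log s_j$ and, for $j\ge1$,
\[
\Delta_j=\xi_j-\xi_{j-1},\qquad\delta_j=\frac1{12}\sum_{i\ge1}2^{-|i-j|}\Delta_i,\qquad\log A_j=\min_{i\ge j}(\xi_i-\delta_i).
\]
Then $\Delta_j/12\le\delta_j\le\frac14\log\Lambda$ and $\frac12\le\delta_{j+1}/\delta_j\le2$. Also $A_1\ge B$ for large $L$. For $j\ge2$, either $A_{j-1}=A_j$ or $\log A_{j-1}=\xi_{j-1}-\delta_{j-1}$. It follows that
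\begin{equation}\label{heights}
A_j\e^{\delta_j}\le s_j\quad(j\ge1),\qquad 1\le A_j/A_{j-1}\le\e^{13\delta_j}\quad(j\ge2).
\end{equation}
Let $G=\{j\ge1:A_j\e^{-\delta_j}\ge s_{j-1}\}$. We claim that
\begin{equation}\label{diverge}
\sum_{j\in G}\delta_j=\infty .
\end{equation}
Suppose $j\notin G$, and let $i\ge j$ attain the minimum defining $A_j$. Then $\delta_j\le\delta_i$ and $\xi_i-\delta_i-\delta_j<\xi_{j-1}$, so $(\xi_{j-1},\xi_j]\subset(\xi_i-2\delta_i,\xi_i]$. The latter intervals with $i>n$ cover a subset of $(-\infty,\xi_n]$ of length at most $2\sup_i\delta_i$. Hence
\[
\sum_{j\le n,\ j\notin G}\Delta_j\le2\sum_{i\le n}\delta_i+C\le\frac12\sum_{j\le n}\Delta_j+C .
\]
Since $\sum_j\Delta_j=\infty$ and $\delta_j\ge\Delta_j/12$, this proves \eqref{diverge}.

\emph{Step 2: admissibility.} For $j\ge1$ let
\[
\tau_j=\frac{\theta\delta_j}{LR^j},\qquad\Vb=C_*LR^j\ \text{ on }J_j,
\]
and let $\ell_j$ be the dyadic number in $(\theta\sqrt{\tau_j}/2,\theta\sqrt{\tau_j}]$. Then $\tau_{j+1}/\tau_j\le2/R$, $\ell_{j+1}/\ell_j\le3R^{-1/2}$ and $v_j\le C\theta\delta_j$. For large $L$ we have $\ell_1\le\ell_0$ and $\tau_1<\min\{T,\eps\}$.

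Take $\rho_1=2$. For $j\ge2$, \eqref{heights} and $\phi\le A_{j-1}/2$ give $\psi_jg_j\le(1+C\delta_j)g_{j-1}$. As $\psi_jg_j-g_{j-1}$ has mean zero on each $j$-cell, \eqref{rho} holds with $\rho_j=C\delta_j$. Thus $\eta_1\le C\theta\sqrt{\tau_1}$ and $\eta_j\le C\theta\delta_j\sqrt{\tau_j}$ for $j\ge2$. Summing geometric series,
\[
\eps_0\le C\theta,\qquad\eps_j\le C\theta\delta_j\quad(j\ge1).
\]
For small $\theta$ we get $\eps_0\le\eps$ and $\eps_j,v_j\le1$. Now let $t\in J_j$ with $j\ge1$. We have $A_j\chi_{E_j}\le\phi+g_j\le A_j$, $w_j\le CA_j$, $0\le\D h\le Ct$ and $t\le\theta\delta_j$. So \eqref{main} and (K3) yield
\begin{equation}\label{plateau}
S(t)\chi_{E_j}-C\theta\delta_j\le u/A_j\le1+C\theta\delta_j .
\end{equation}
For small $\theta$ this gives $u\le A_j\e^{\delta_j}\le s_j$. Hence $F(u)\le LR^j$, which is \eqref{adm}.

\emph{Step 3: $u$ is close to $A_j$ away from the faces of the boxes.} Take a consistent pair, a large $j$, and $t\in(\tau_{j+1},2\tau_{j+1}]\subset J_j$. For $1\le i\le j$ put $\lambda_i=\ell_i/\sqrt t$. Then $\lambda_i^2\ge\frac18\theta^2(R/2)^{j+1-i}$, and therefore
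\begin{equation}\label{lambda}
\lambda_i\ge R^{(j+1-i)/4}.
\end{equation}
Let $H_1=\Om\setminus E_1$ and $H_i=E_{i-1}\setminus E_i$ for $i\ge2$. For every dyadic cube $Q$ of side $\ell_i$ we have $|H_i\cap Q|\le2\rho_i\ell_i^d$. This is trivial for $i=1$, and follows from \eqref{rho} for $i\ge2$.

Let $Z_i$ consist of the points of $E_i$ within distance $\ell_i\lambda_i^{-1/2}=\sqrt{\lambda_it}$ of the boundary of their box, and let $Z=Z_1\cup\dots\cup Z_j$. If $x\in E_j\setminus Z$, then $|x-y|\ge\sqrt{\lambda_it}$ for $y\in H_i$. By (K1), summing over dyadic cubes $Q$ of side $\ell_i\ge\sqrt t$,
\[
[S(t)\chi_{H_i}](x)\le Ct^{-d/2}\e^{-\sqrt{\lambda_i}/2}\sum_Q|H_i\cap Q|\sup_{y\in Q}\e^{-|x-y|/(2\sqrt t)}
\le C\rho_i\lambda_i^d\e^{-\sqrt{\lambda_i}/2}\le\frac{C\rho_i}{\lambda_i}.
\]
By \eqref{lambda} and $\delta_i\le2^{j-i}\delta_j$ we have $\sum_{i=2}^j\rho_i/\lambda_i\le CR^{-1/4}\delta_j\le C\theta\delta_j$. Also $\rho_1/\lambda_1\le2R^{-j/4}\le\theta\delta_j$ for large $j$, since $\delta_j\ge2^{1-j}\delta_1$. Now $S(t)\chi_{E_j}=S(t)1-\sum_{i\le j}S(t)\chi_{H_i}$. So (K3) and \eqref{plateau} show that, for small $\theta$ and large $j$,
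\begin{equation}\label{near}
u(\cdot,t)\ge A_j(1-C\theta\delta_j)\ge A_j\e^{-\delta_j}\quad\text{on }E_j\setminus Z .
\end{equation}

\emph{Step 4: the mass tends to zero.} Suppose that $M_\infty>0$. Let $n_i$ be the number of boxes of $E_i$, and let $X_i=A_in_i\ell_i^d$. The $(i+1)$-cells that meet a given box of $E_i$ have total volume at most that of the box plus $C\ell_{i+1}\ell_i^{d-1}$. Since $A_{i+1}\le CA_i$ and $A_i|E_i|\le2M_i$ for $i\ge1$, it follows that
\[
X_{i+1}\le CM_i+CR^{-1/2}X_i\le CM_i+X_i/2
\]
when $R$ is large. So $(X_i)$ is bounded and $\limsup X_i\le CM_\infty$. We have $|Z_i|\le2d\,n_i\ell_i^d\lambda_i^{-1/2}$ and $A_j\le C^{j-i}A_i$, so that by \eqref{lambda}
\[
A_j|Z|\le\sum_{i=1}^j\big(CR^{-1/8}\big)^{j+1-i}X_i .
\]
For large $R$ the upper limit of the right-hand side as $j\to\infty$ is at most $CR^{-1/8}M_\infty\le M_\infty/4$. On the other hand $A_j|E_j|\ge M_j\ge M_\infty$. Hence $|E_j\setminus Z|\ge M_\infty/(2A_j)$ for all large $j$ and all $t\in(\tau_{j+1},2\tau_{j+1}]$.

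For large $j\in G$, \eqref{near} gives $\sigma=qf^\sharp(u)\ge\frac12\gamma f(s_{j-1})=\frac12\gamma LR^{j-1}s_{j-1}$ on $E_j\setminus Z$. Since $A_j\le s_j\le\Lambda s_{j-1}$, \eqref{gain} yields
\[
M_{j-1}-M_j\ge\tau_{j+1}\cdot\frac{\gamma LR^{j-1}s_{j-1}}2\cdot\frac{M_\infty}{2A_j}
\ge\frac{\gamma\theta M_\infty}{8\Lambda R^2}\,\delta_j .
\]
The left-hand side is summable, which contradicts \eqref{diverge}.
\end{proof}

\subsection{The non-uniqueness theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)}, and suppose that $\int_1^\infty f(s)s^{-2-2/d}\dd s=\infty$. Let $0\le\phi\le\phi^*$ be distinct elements of $L^\infty(\Om)$ which agree a.e.\ on $\{q=0\}$. Then there exist $T>0$, a bounded solution $U$ with datum $\phi^*$, and regular $L^1$ solutions $u_k$ with datum $\phi$, all defined on $[0,T]$, such that
\[
u_k\to U\quad\text{uniformly on }\Om\times[\tau,T]\text{ for every }\tau>0 .
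\]
The time $T$ depends on $\phi$ and $\phi^*$ only through an upper bound for $\|\phi^*\|_\infty$. In particular, {\rm(P)} has infinitely many regular $L^1$ solutions for every bounded $\phi\ge0$.
\end{theorem}

\begin{proof}
Fix $B$ and $T$ by \eqref{BT}. Let $\omega_k$ be finite unions of closed dyadic cubes which increase to $\{x\in\Om:q(x)>0\}$, and put $\phi_k^*=\phi+(\phi^*-\phi)\chi_{\omega_k}$. Then $\phi_k^*\to\phi^*$ in $L^1$, and $\phi_k^*\ne\phi$ for large $k$. Apply Lemma~\ref{lem:slow} or Lemma~\ref{lem:fast}, and then Lemma~\ref{lem:fixed}, to $\phi_k^*$, taking $\eps$ small in terms of $k$ and $\omega_k$. This gives regular $L^1$ solutions $u_k$ with datum $\phi$ such that, with $h_k=qf^\flat(u_k)$,
\begin{equation}\label{uk}
|u_k-S(t)\phi_k^*-\D h_k|\le1/k\qquad\text{for }1/k<t\le T .
\end{equation}
Along a subsequence $h_k\to h$ weakly-$*$ in $L^\infty(\Om_T)$. Then $u_k\to U:=S(t)\phi^*+\D h$ pointwise, and $U\le B/2$. Hence $h_k\to qf(U)$ pointwise and boundedly. So $h=qf(U)$, and $U$ is a bounded solution with datum $\phi^*$. Moreover $h_k\to h$ in $L^1(\Om_T)$, so that (K1) and the uniform bound on $h_k$ give $\D h_k\to\D h$ uniformly. The asserted convergence now follows from \eqref{uk}.

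For the last statement take $\phi^*=\phi+\lambda q$ with $0<\lambda\le1$. The corresponding functions $U$ are distinct and are defined on a common interval. Each is a limit of solutions with datum $\phi$, so there are infinitely many of these.
\end{proof}

\begin{remark}
If $f$ is locally Lipschitz, then $U$ is the unique bounded solution with datum $\phi^*$. By continuous dependence in $L^\infty$, the $u_k$ can then be continued so as to converge on every compact subinterval of the open interval of existence of $U$. Taking $\phi=0$ and $q>0$ gives the density statement made in the Introduction.
\end{remark}

\section{Characterisation of Uniqueness}

We turn to the case in which \eqref{infty} holds. The point is that $F(u)$ then belongs to the parabolic Kato class of potentials (see \cite{Zha} for this notion).

\begin{lemma}\label{lem:kato}
Suppose that \eqref{infty} holds. For every $m>0$ there is a $T_m>0$ with the following property. Let $z=S(t)g+\D\sigma$, where $g,\sigma\ge0$ and $\|g\|_{L^1(\Om)}+\|\sigma\|_{L^1(\Om_T)}\le m$. Let $0\le W\le2\|q\|_\infty F(2z)$ vanish outside a time interval of length $T_m$. Then $\D W\le\frac12$, and for all integrable $g'$ and $\sigma'$,
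\begin{equation}\label{kato}
\big\|W\,(S(t)g'+\D\sigma')\big\|_{L^1(\Om_T)}\le\tfrac12\big(\|g'\|_{L^1(\Om)}+\|\sigma'\|_{L^1(\Om_T)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $K(x,y;t-s)=0$ for $t\le s$. By (K1), its integral over a set $E\subset\Om_T$, with respect to either $(x,t)$ or $(y,s)$, is at most $C(a+a^{-d/2}|E|)$ for any $a>0$. It is therefore at most $C|E|^{2/(d+2)}$. For $E=\{z>\lambda\}$ this gives $\lambda|E|\le\int_Ez\le Cm|E|^{2/(d+2)}$, that is, $|E|^{2/(d+2)}\le(Cm/\lambda)^{2/d}$. Decomposing dyadically in the size of $z$, we find that the integral of $KW$, in either pair of variables, is at most
\[
CT_mF(2^{n+1})+Cm^{2/d}\sum_{k\ge n}2^{-2k/d}F(2^{k+2})
\]
for any $n\ge0$. The series converges, by \eqref{infty} and \eqref{IF}. Choosing $n$ large and then $T_m$ small makes this expression at most $\frac12$. This proves the first claim and, by Fubini's theorem, the second.
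\end{proof}

\begin{theorem}\label{thm:bounded}
Assume {\rm(H1)--(H4)} and \eqref{infty}.
\begin{itemize}
\item[\rm(a)] If $\phi$ is bounded, then every $L^1$ solution of {\rm(P)} is bounded.
\item[\rm(b)] If $f$ is convex, then {\rm(P)} has at most one $L^1$ solution for each non-negative $\phi\in L^1(\Om)$.
\end{itemize}
\end{theorem}

Part (b) is a version of the uniqueness theorem of \cite{LS}, without the assumption that solutions are bounded for $t>0$.

\begin{proof}
(a) Apply Lemma~\ref{lem:kato} with $z=u$. Suppose that $u$ is bounded for $t<t_0$, which is vacuous if $t_0=0$, and let $t_1=\min\{T,t_0+T_m\}$. Put $W=qf(u)/u$ where $u>1$ and $t_0<t<t_1$, and $W=0$ elsewhere. Then $W$ and $Wu$ are integrable, and on $\Om_{t_1}$ we have $u=b+\D[Wu]$ with $b$ bounded. Since $\D W\le\frac12$, the equation $\tilde u=b+\D[W\tilde u]$ has a bounded solution on $\Om_{t_1}$. The integrable function $\sigma'=W(u-\tilde u)$ satisfies $\sigma'=W\D\sigma'$, so it vanishes by \eqref{kato}. Hence $u=\tilde u$ is bounded for $t<t_1$. Finitely many such steps reach $T$.

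(b) Let $u$ and $\tilde u$ be solutions, $z=u+\tilde u$ and $\sigma'=q(f(u)-f(\tilde u))$. By convexity the Lipschitz constant of $f$ on $[0,s]$ is at most $f(2s)/s\le2F(2s)$. So $|\sigma'|\le2\|q\|_\infty F(2z)|\D\sigma'|$. By \eqref{kato}, $\sigma'$ vanishes on successive time intervals of length $T_m$.
\end{proof}

\begin{corollary}\label{cor:main}
Under {\rm(H1)--(H4)} the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] for every $T$, $u=0$ is the only $L^1$ solution of {\rm(P)} with $\phi=0$;
\item[\rm(ii)] for every $T$, $u=0$ is the only regular $L^1$ solution of {\rm(P)} with $\phi=0$;
\item[\rm(iii)] $\displaystyle\int_0^1\frac{\mathrm ds}{f(s)}=\infty$ and $\displaystyle\int_1^\infty\frac{f(s)}{s^{2+2/d}}\dd s<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite{FW,LRS}, zero is the only bounded solution with $\phi=0$ if and only if \eqref{osgood} holds. With Theorem~\ref{thm:bounded}(a) this shows that (iii) implies (i). With Theorem~\ref{thm:main} it shows that (ii) implies (iii). Finally (i) trivially implies (ii).
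\end{proof}

\begin{remark}\label{rem:class}
The corollary also holds in the class used in \cite{BC,LS,Tor}, where integrability of $qf(u)$ is not assumed. There $u\ge0$ is a bounded solution on $[\tau,T]$ for each $\tau>0$, and $u(t)\to\phi$ in $L^1$. Regular $L^1$ solutions belong to this class, and under \eqref{infty} the converse holds. To see this, put
\[
m=4\Big(\sup_t\|u(t)\|_1+\|q\|_\infty f(1)|\Om|\Big),\qquad y(t)=\|u(\tau)\|_1+\int_\tau^t\int_\Om qf(u).
\]
We have $f(u)\le f(1)+uF(u)$. So as long as $y(t)\le m$ and $t\le\tau+T_m$, \eqref{kato} with initial time $\tau$ gives $y(t)\le m/4+m/2$. By continuity $y\le m$ up to time $\min\{T,\tau+T_m\}$. Letting $\tau\to0$ shows that $u$ is an $L^1$ solution.
\end{remark}

For $u_t=\Delta u+f(u)$ with Dirichlet conditions on a smooth bounded domain, it is proved in \cite{LRSV} that every non-negative $\phi\in L^1(\Om)$ has a local non-negative integral solution, bounded in $L^1(\Om)$, if and only if $I_F(\infty)<\infty$. We call this the \emph{local existence property in $L^1$}. By \eqref{IF} it is equivalent to \eqref{infty}. Corollary~\ref{cor:main} and Theorems~\ref{thm:main} and~\ref{thm:bounded} therefore give the following.

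\begin{corollary}\label{cor:exist}
Let $\Om$ be smooth, $\LO=\Delta$, $\beta\equiv0$ and $q\equiv1$, and let $f$ satisfy {\rm(H4)}. The trivial solution is unique among $L^1$ solutions if and only if \eqref{osgood} holds and {\rm(P)} has the local existence property in $L^1$. If $f$ is convex, exactly one of the following occurs:
\begin{itemize}
\item[\rm(i)] the local existence property in $L^1$ holds, and no datum has two $L^1$ solutions;
\item[\rm(ii)] the local existence property in $L^1$ fails, and every bounded datum $\phi\ge0$ has infinitely many regular $L^1$ solutions.
\end{itemize}
\end{corollary}

\section{Concluding Remarks}

A non-negative solution can leave zero for two reasons only. Either the ODE $\dot u=f(u)$ can do so, or the source is strong enough at infinity to create mass at arbitrarily small scales. Neither criterion depends on the domain, the coefficients, the boundary condition or the weight $q$.

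The construction used the monotonicity of $f$ and the kernel estimates (K1)--(K4). It is natural to expect an analogue for $(-\Delta)^{a}$, $0<a<1$, with $2/d$ replaced by $2a/d$, but we have not proved this. The method also does not characterise the sources $f$ for which the trivial solution is unique when the datum is attained in $L^r$ with $r>1$. The relevant quantity there is $\|g_j\|_r^r\approx A_j^{r-1}M_j$, and one would need to know the best rate at which the masses $M_j$ can be made to decay.

\end{document}
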